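\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Sp{\mathcal{S}}
\newcommand\Po{\mathcal{P}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\newcommand\sa{\mathsf{a}}
\newcommand\sm{\mathsf{m}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Uncertainty thresholds and the Gelfand--Shilov problem]{The uncertainty threshold for arbitrary weights and the Gelfand--Shilov nontriviality problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega$ and $\eta$ be arbitrary unbounded nondecreasing functions. Let $\Phi$ be the supremum of the products $ab$ for which some $f\neq0$ makes both $f(x)e^{\omega(a|x|)}$ and $\widehat f(\xi)e^{\eta(b|\xi|)}$ integrable. We prove that
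\[
\tfrac2\pi\Lambda\le \Phi^{-1}\le \tfrac2\pi\Lambda+C\sqrt{\rho\Lambda},
\]
where $C$ is absolute and $\rho\le\Lambda$ are explicit quantities attached to $(\omega,\eta)$. The constant $2/\pi$ and the order of the remainder are best possible. As a consequence, we find all convex weights for which the Beurling--H\"ormander uncertainty principle is optimal. We also characterize the nontriviality of the Gelfand--Shilov spaces $\Sp^M_A(\R^d)$ and $\Sigma^M_A(\R^d)$ for all weight sequences, with no regularity assumption. This answers a question of Gel'fand and Shilov.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uncertainty principles for a pair of weights}

Write $\widehat f(\xi)=\int f(x)e^{-ix\xi}\dd x$. In this paper a \emph{weight} is any unbounded nondecreasing function $[0,\infty)\to[0,\infty)$. Given weights $\omega,\eta$ and numbers $a,b>0$, we ask whether a nonzero $f\in L^2(\R)$ can satisfy
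\begin{equation}\label{eq:decay}
\int_\R|f(x)|e^{\omega(a|x|)}\dd x<\infty,\qquad \int_\R|\widehat f(\xi)|e^{\eta(b|\xi|)}\dd\xi<\infty .
\end{equation}
By dilation, only the product $ab$ matters. The \emph{uncertainty threshold} $\Phi=\Phi_{(\omega,\eta)}\in[0,\infty]$ is the supremum of the products $ab$ for which such an $f$ exists, with $\sup\emptyset=0$. Following Neyt \cite{Neyt}, we call $(\omega,\eta)$ an \emph{uncertainty pair} if $\Phi<\infty$, and an \emph{optimal} one if $0<\Phi<\infty$. Below the threshold, the solutions of \eqref{eq:decay} are dense in $L^2$, and the same threshold governs every dimension; see Lemma \ref{l:dim}.

The threshold was computed by Hardy \cite{Hardy} for quadratic weights, by Morgan \cite{Morgan} for conjugate powers, and by Sedletski\u{\i} \cite{Sed} for regularly varying weights of index greater than $1$. For a convex weight $\omega$ and its conjugate $\omega^*(s)=\sup_{t\ge0}[st-\omega(t)]$, a theorem of Beurling, published by H\"ormander \cite{HorB}, gives $\Phi_{(\omega,\omega^*)}\le1$.

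The most general existence theorem known to us is due to Neyt. For a weight with $\int_1^\infty\omega(t)t^{-2}\dd t=\infty$, called \emph{quasianalytic}, he considers the function that vanishes on $[0,1]$ and is given by
\[
\varpi(t)=t\int_1^t\frac{\omega(u)}{u^2}\dd u,\qquad t\ge1 .
\]
He proves \cite[Theorem 1.2]{Neyt} that $(\omega,\varpi^*)$ is an optimal uncertainty pair, provided that $\omega(e^t)$ is convex and
\[
1<\liminf_{t\to\infty}\frac{\omega(2t)}{\omega(t)}\le\limsup_{t\to\infty}\frac{\omega(2t)}{\omega(t)}<\infty .
\]
His bounds for the threshold depend on several indices of $\omega$. He obtains its exact value when $\omega$ is convex and regularly varying.

We treat all pairs of weights. Put
\begin{gather*}
\lambda(\omega,\eta)=\limsup_{s\to\infty}\frac1s\int_1^\infty\frac{\min\{\omega(t),\eta(s)\}}{t^2}\dd t,\\
\Lambda=\Lambda(\omega,\eta)=\max\{\lambda(\omega,\eta),\lambda(\eta,\omega)\},\qquad
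\rho=\rho(\omega,\eta)=\limsup_{s,t\to\infty}\frac{\min\{\omega(t),\eta(s)\}}{st}.
\end{gather*}
One always has $\rho\le\min\{\lambda(\omega,\eta),\lambda(\eta,\omega)\}$. Our main result is the following.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that, for any two weights,
\begin{equation}\label{eq:main}
\frac2\pi\Lambda\le\frac1\Phi\le\frac2\pi\Lambda+C\sqrt{\rho\Lambda},
\end{equation}
where all three terms are infinite if $\Lambda=\infty$. In particular:
\begin{itemize}
\item[$(i)$] $(\omega,\eta)$ is an optimal uncertainty pair if and only if $0<\Lambda<\infty$. In that case $c\le\Phi\Lambda\le\pi/2$ with an absolute constant $c>0$.
\item[$(ii)$] If $\rho=0$, then $\Phi=\pi/(2\Lambda)$.
\end{itemize}
\end{theorem}

When $\rho>0$, the theorem does not give the exact value of $\Phi$. For instance, Hardy's pair $\omega=\eta=t^2/2$ has $\Lambda=\Phi=1$. However, no bound in terms of $\Lambda$ and $\rho$ has a remainder of smaller order: Proposition \ref{p:sharp} gives pairs with $\rho/\Lambda$ positive and arbitrarily small for which $1/\Phi\ge\frac2\pi\Lambda+\frac14\sqrt{\rho\Lambda}$.

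For Neyt's pairs, Theorem \ref{t:main} replaces his hypotheses by a single condition, which is also necessary.

\begin{theorem}\label{t:varpi}
Let $\omega$ be any quasianalytic weight. Then $\Phi_{(\omega,\varpi^*)}\le\pi/2$, and
\[
(\omega,\varpi^*)\text{ is optimal}\quad\Longleftrightarrow\quad\varpi(2t)=O(\varpi(t)).
\]
This condition holds whenever $\omega(2t)=O(\omega(t))$. If $\omega=o(\varpi)$, then $\Phi_{(\omega,\varpi^*)}=\pi/2$.
\end{theorem}

We also settle the optimality of the Beurling--H\"ormander principle. In \cite[Theorems 1.3 and 4.3]{Neyt} this was decided for regularly varying weights, and separate sufficient conditions for optimality and for its failure were given for a wider class.

\begin{theorem}\label{t:BH}
Let $\omega$ be a convex weight with $\omega(0)=0$ and $t=o(\omega(t))$. Then $(\omega,\omega^*)$ is optimal if and only if $\omega(2t)=O(\omega(t))$ and $\omega^*(2t)=O(\omega^*(t))$.
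\end{theorem}

\subsection{The Gelfand--Shilov problem}

Let $M=(M_p)_{p\in\N}$ and $A=(A_p)_{p\in\N}$ be positive sequences with $M_p^{1/p}\to\infty$ and $A_p^{1/p}\to\infty$. The space $\Sp^M_A(\R^d)$, respectively $\Sigma^M_A(\R^d)$, consists of the smooth functions such that
\begin{equation}\label{eq:GS}
\sup_{\alpha,\beta\in\N^d}\ \sup_{x\in\R^d}\frac{|x^\alpha f^{(\beta)}(x)|}{k^{|\alpha|}A_{|\alpha|}\,h^{|\beta|}M_{|\beta|}}<\infty
\end{equation}
for some, respectively all, $h,k>0$. Gel'fand and Shilov \cite{GS} asked for which sequences these spaces are nontrivial, and they gave the answer for powers of $p!$. The case of a nonquasianalytic sequence is covered by the Denjoy--Carleman theorem. Further partial results are due to Hirschman \cite{Hir}, Babenko \cite{Bab}, and Katznelson and Mandelbrojt \cite{KM}. Debrouwere and Vindas \cite{DV} solved the case $M_p=p!$. Neyt \cite[Theorem 1.4]{Neyt} found a characterization for logarithmically convex sequences when one of them satisfies the regularity condition $(M.1)^*$ and the other satisfies $(M.2)$ and $(M.2)^*$.

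We give the answer in general. For $p\ge1$ put
\[
\sa_p=\inf_{q\ge p}A_q^{1/q},\qquad\sm_p=\inf_{q\ge p}M_q^{1/q}.
\]
If $A$ is logarithmically convex and $A_0=1$, then simply $\sa_p=A_p^{1/p}$.

\begin{theorem}\label{t:GS}
The space $\Sp^M_A(\R^d)$ is nontrivial if and only if
\begin{equation}\label{eq:crit}
\sum_{j=1}^p\frac1{\sa_j}=O(\sm_p)\qquad\text{and}\qquad\sum_{j=1}^p\frac1{\sm_j}=O(\sa_p).
\end{equation}
The space $\Sigma^M_A(\R^d)$ is nontrivial if and only if \eqref{eq:crit} holds with $o$ in place of $O$.
\end{theorem}

Thus each Denjoy--Carleman series may diverge, but no faster than the other sequence grows. Neither half of \eqref{eq:crit} implies the other, as $\sa_p=p$, $\sm_p=\log\log(p+3)$ shows. For logarithmically convex sequences, \eqref{eq:crit} turns out to be equivalent to the condition found by Neyt. His characterization therefore holds with the three regularity assumptions deleted; see Corollary \ref{c:Neyt}.

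\subsection{Method and outline}

The lower bound in \eqref{eq:main} is a logarithmic integral estimate. Estimates of this kind are classical for entire functions; see \cite{Evg}, and \cite[Proposition 3.5]{Neyt}, where the constant $\pi/2$ appears. We apply the estimate to truncations of the Fourier integral, so $f$ need not be analytic and $\eta$ need not be convex.

The main work lies in the upper bound. The construction in \cite{Neyt} is a single infinite product, so the same variable is the complex one at all scales. For irregular weights we let the two variables exchange roles infinitely often. We divide the accuracies $e^{-p}$ into blocks. On each block, one of the two prescribed radii of concentration stays within a factor $2$. We truncate sharply in the corresponding variable, and multiply in the other variable by a band-limited function that is very close to $1$ where the previous approximation lives. These multipliers come from two standard tools: a Poisson integral corrected by a multiple of $|\operatorname{Im}z|$, as in the work of Beurling and Malliavin \cite{BM}, and H\"ormander's $L^2$ estimate for $\bar\partial$.

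Section \ref{s:weights} collects facts about weights, and Section \ref{s:constr} contains the construction. Theorems \ref{t:main}--\ref{t:BH} are proved in Section \ref{s:UP}. Section \ref{s:seq} has two lemmas that are used in Section \ref{s:GS} to prove Theorem \ref{t:GS}.

Throughout, $C$ denotes absolute constants and $C_\eps$ denotes constants that depend only on $\eps$. Constants implied by $O$ and $\lesssim$ may depend on all the fixed data.

\section{Weight functions}\label{s:weights}

For weights $\omega,\eta$ and $p\ge0$, define the generalized inverses
\[
x(p)=\inf\{t\ge1:\omega(t)\ge p\},\qquad\xi(p)=\inf\{s\ge1:\eta(s)\ge p\}.
\]
They are finite, nondecreasing and unbounded. By Fubini's theorem,
\begin{equation}\label{eq:I}
I(p):=\int_1^\infty\frac{\min\{\omega(t),p\}}{t^2}\dd t=\int_0^p\frac{\mathrm dq}{x(q)}.
\end{equation}

\begin{lemma}\label{l:inv}
We have
\[
\lambda(\omega,\eta)=\limsup_{p\to\infty}\frac{I(p)}{\xi(p)}=\limsup_{p\to\infty}\frac1{\xi(p)}\sum_{1\le q\le p}\frac1{x(q)},\qquad
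\rho=\limsup_{p\to\infty}\frac p{x(p)\xi(p)},
\]
whether $p$ runs through the reals or through the integers. Hence $\rho\le\lambda(\omega,\eta)$. Replacing $(\omega,\eta)$ by $(c\,\omega(a\,\cdot),c\,\eta(b\,\cdot))$ multiplies $\lambda$, $\Lambda$ and $\rho$ by $abc$.
\end{lemma}

\begin{proof}
The sum differs from $I(p)$ by at most $2$, and $I(p+1)\le I(p)+1$. If $s>\xi(p)$, then $\eta(s)\ge p$, so $I(p)\le I(\eta(s))$. Conversely, for $s\ge1$ the integer $p=\lfloor\eta(s)\rfloor$ satisfies $\xi(p)\le s$ and $I(\eta(s))\le I(p)+1$. This proves the formulas for $\lambda$. The formula for $\rho$ follows in the same way, with $p=\lfloor\min\{\omega(t),\eta(s)\}\rfloor$. Since $I(p)\ge p/x(p)$, we get $\rho\le\lambda(\omega,\eta)$. The last assertion is a change of variables, because the lower limit of integration does not affect $\lambda$.
\end{proof}

For $y>0$ let
\[
\Po w(x+iy)=\frac y\pi\int_\R\frac{w(t)}{(t-x)^2+y^2}\dd t .
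\]
We use two standard facts. First, let $H$ be analytic in the upper half-plane and continuous on its closure, with $e^{isz}H(z)$ bounded. Then (see \cite[Chapter III]{Koo})
\begin{equation}\label{eq:P1}
\log|H(x+iy)|\le sy+\Po[\log|H|](x+iy).
\end{equation}
Second, if $w$ is bounded, even, and nondecreasing on $[0,\infty)$, then
\begin{equation}\label{eq:P2}
\Po w(x+iy)\ge\Po w(iy).
\end{equation}
Indeed, among the points at height $y$, an interval $[-r,r]$ subtends the largest angle at $iy$.

\section{Construction of functions with prescribed tails}\label{s:constr}

For $f\in L^2(\R)$ write
\[
\tau(f,t)=\|f\|_{L^2(|x|\ge t)},\qquad\widehat\tau(f,s)=(2\pi)^{-1/2}\|\widehat f\,\|_{L^2(|\xi|\ge s)}.
\]
This section is devoted to the following existence theorem.

\begin{theorem}\label{t:tails}
Let $0<\eps\le1/4$. Let $(x_p)_{p\ge1}$ and $(\xi_p)_{p\ge1}$ be unbounded nondecreasing sequences with $1\le x_p,\xi_p\le p^2$. Assume that, for all large $p$,
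\begin{equation}\label{eq:hyp}
\frac2\pi\sum_{q=1}^p\frac1{x_q}\le\xi_p,\qquad\frac2\pi\sum_{q=1}^p\frac1{\xi_q}\le x_p,\qquad p\le\eps^2x_p\xi_p .
\end{equation}
Then there is a nonzero $f\in L^2(\R)$ such that, with $\kappa=1+C\eps$,
\[
\tau(f,\kappa x_p)+\widehat\tau(f,\kappa\xi_p)=O(p^4e^{-p}).
\]
\end{theorem}

\subsection{Band-limited kernels}

We begin with a standard way of passing from subharmonic functions to entire functions.

\begin{lemma}\label{l:dbar}
Let $U$ be subharmonic and $L$-Lipschitz on $\C$, with $U(0)=0$. Then there is an entire function $F$ with $F(0)=1$ and $|F(z)|\le Ce^{2L}(1+|z|)^3e^{U(z)}$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ that is supported in the unit disc and equals $1$ near $0$. By H\"ormander's theorem \cite[Theorem 4.4.2]{HorSCV}, the equation $\bar\partial\psi=z^{-1}\bar\partial\chi$ has a solution with
\[
\int_\C|\psi|^2e^{-2U}(1+|z|^2)^{-2}\le\int_\C|z^{-1}\bar\partial\chi|^2e^{-2U}\le Ce^{2L}.
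\]
The function $F=\chi-z\psi$ is entire, $F(0)=1$, and $\int|F|^2e^{-2U}(1+|z|^2)^{-3}\le Ce^{2L}$. The sub-mean value inequality for $|F|^2$ on discs of radius $1$ gives the result.
\end{proof}

The next lemma provides the kernel for one block of accuracies $e^{-q}$, $n<q\le P$. Its constants do not depend on the length of the block.

\begin{lemma}\label{l:kernel}
There is an absolute constant $c_0\ge1$ with the following property. Let $0<\eps\le1/4$ and $v>0$, and let $0\le n<P$ be integers. Suppose that $0<u=x_{n+1}\le\dots\le x_P\le u'$ and
\[
q\le\eps^2vx_q\quad(n<q\le P),\qquad\sum_{n<q\le P}\frac1{x_q}\le2v .
\]
Put $d_q=\frac2\pi\sum_{n<j\le q}x_j^{-1}+c_0\eps v$. Then there is a function $K\ge0$ with $\int_\R K=1$ such that, for $n<q\le P$,
\begin{gather}
\int_{|x|\ge x_q-(1-\eps)u}K\le C_\eps e^{-q},\qquad\int_{|x|\ge\eps u'}K\le C_\eps e^{-P},\label{eq:K1}\\
|\widehat K(\xi)|\le C_\eps e^{-q}\ \text{ for }|\xi|\ge d_q,\qquad\widehat K(\xi)=0\ \text{ for }|\xi|\ge d_P.\label{eq:K2}
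\end{gather}
\end{lemma}

\begin{proof}
Let $m$ be the largest index with $x_m\le2u$. For $m<q\le P$ put $r_q=x_q-u$. Sums involving $r_q$ run over this range, which may be empty. We have $r_q>u$ and $r_q\ge x_q/2$, so $q\le\gamma r_q$ with $\gamma=2\eps^2v$. Hence, for $y>0$,
\begin{equation}\label{eq:star}
\sum_{r_q\ge y}\frac y{r_q^2}\le\int_0^\infty\frac{y\dd t}{\max\{y,t/\gamma\}^2}=2\gamma .
\end{equation}
Taking $y=u$, we obtain
\begin{equation}\label{eq:shift}
\sum_q\Big(\frac1{r_q}-\frac1{x_q}\Big)\le\sum_q\frac u{r_q^2}\le2\gamma,\qquad S:=\sum_q\frac1{r_q}\le3v .
\end{equation}

\emph{Step 1: a subharmonic function.}
Choose a smooth even function $\phi$, nondecreasing on $[0,\infty)$, with $\phi=0$ on $[0,1-\eps]$ and $\phi=1$ on $[1,\infty)$. We may arrange that $|\phi'|\le C/\eps$ and $|\phi''|\le C/\eps^2$. The normal derivative of $\Po\phi$ on the real line is
\[
h(x)=\frac1\pi\int_0^\infty\frac{\phi(x+t)+\phi(x-t)-2\phi(x)}{t^2}\dd t .
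\]
Splitting the integral at $t=\eps$ shows that $|h|\le C/\eps$. For $|x|\ge1$ we have $h(x)\le0$. For $|x|\le1/2$ we have
\[
h(x)\le\frac1\pi\int_{|t|\ge1-\eps}\frac{\mathrm dt}{(t-x)^2}\le\frac2\pi+C\eps+C|x| .
\]
Altogether, $h(x)\le\frac2\pi+C\eps+C\eps^{-1}|x|\,1_{\{|x|\le1\}}$.

Let $w(x)=\sum_q\phi(x/r_q)$. By \eqref{eq:star} and \eqref{eq:shift}, the normal derivative of $\Po w$ satisfies
\[
\sum_q\frac{h(x/r_q)}{r_q}\le\Big(\frac2\pi+C\eps\Big)S+\frac{C\gamma}\eps\le\frac2\pi S+C\eps v=:\sigma .
\]
It follows that
\[
U(x+iy)=\sigma|y|-\Po w(x+i|y|)
\]
is subharmonic on $\C$. On $\R$ it equals $-w$, and $U(0)=0$. Both partial derivatives of $\Po w$ are bounded harmonic functions whose boundary values have modulus at most $CS/\eps$. So $U$ is Lipschitz with constant $Cv/\eps$.

Since $\phi\ge1_{\{|t|\ge1\}}$, inequality \eqref{eq:P2} gives $\Po w(x+iy)\ge\frac2\pi\sum_q\arctan(y/r_q)$. We keep only the terms with $r_q\ge|y|$, and use $\arctan t\ge t-t^2$ and \eqref{eq:star}. This yields
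\begin{equation}\label{eq:U}
U(x+iy)\le|y|\Big(\frac2\pi\sum_{r_q<|y|}\frac1{r_q}+C\eps v\Big).
\end{equation}

\emph{Step 2: an entire function.}
Applying Lemma \ref{l:dbar} to $U(z/v)/2$ and rescaling, we get an entire $F$ with $F(0)=1$ and $|F(z)|\le C_\eps(1+v|z|)^3e^{U(z)/2}$. With $\sinc z=(\sin z)/z$, set
\[
E(z)=F(z)\overline{F(\bar z)}\,\sinc^8(\eps vz)\,\sinc^{2m}\Big(\frac{ez}{\eps u}\Big)\sinc^{2P}\Big(\frac{ez}{\eps u'}\Big).
\]
Then $E(0)=1$ and $E\ge0$ on $\R$. We have $|\sinc z|\le e^{|y|}\min\{1,1/|z|\}$. Since $m\le2\eps^2uv$ and $P\le\eps^2u'v$, the three powers of $\sinc$ have total exponential type at most $C\eps v$. Therefore
\begin{align}
E(x)&\le\frac{C_\eps}{(1+v|x|)^2}\exp\big(-w(x)-m1_{\{|x|\ge\eps u\}}-P1_{\{|x|\ge\eps u'\}}\big),\label{eq:E1}\\
|E(x+iy)|&\le\frac{C_\eps}{(1+v|x|)^2}\exp\Big(|y|\Big(\frac2\pi\sum_{r_j<|y|}\frac1{r_j}+C\eps v\Big)\Big),\label{eq:E2}
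\end{align}
where we used \eqref{eq:U} in the second line. Shifting the contour of integration and using \eqref{eq:E2}, we find for every $y>0$ that
\begin{equation}\label{eq:Ehat}
|\widehat E(\xi)|\le\frac{C_\eps}v\exp\Big(-y\Big(|\xi|-\frac2\pi\sum_{r_j<y}\frac1{r_j}-C\eps v\Big)\Big).
\end{equation}

\emph{Step 3: the kernel.}
Let $y\to\infty$ in \eqref{eq:Ehat} and use \eqref{eq:shift}. If $c_0$ is large enough, we get $\widehat E(\xi)=0$ for $|\xi|\ge d_P$. Fourier inversion gives $1=E(0)\le\pi^{-1}d_P\int E$, and $d_P\le Cv$. Hence $\int E\ge1/(Cv)$. We put $K=E/\int E$.

Suppose that $|x|\ge x_q-(1-\eps)u$. Then $|x|\ge\eps u$. If $q>m$, then also $|x|\ge r_q$, so $w(x)\ge q-m$. In either case $w(x)+m\ge q$. Thus \eqref{eq:E1} implies \eqref{eq:K1}.

Finally, take $y=\max\{u,x_q-u\}$ in \eqref{eq:Ehat}. Then $y\ge x_q/2$, so $q/y\le\gamma$. Moreover, $r_j<y$ implies $j<q$, so by \eqref{eq:shift}
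\[
\sum_{r_j<y}\frac1{r_j}\le\sum_{n<j\le q}\frac1{x_j}+2\gamma .
\]
If $c_0$ is large enough, the exponent in \eqref{eq:Ehat} is therefore at most $-q$ for $|\xi|\ge d_q$. This proves \eqref{eq:K2}.
\end{proof}

\subsection{Alternating cutoffs}

\begin{proof}[Proof of Theorem \ref{t:tails}]
Let $B\ge1$ be the constant $C_\eps$ of Lemma \ref{l:kernel}. Put $c_1=2c_0$ and $\kappa=1+3c_1\eps$. Choose $p_0$ so large that \eqref{eq:hyp} holds for $p\ge p_0$ and $6Be^{-p_0}<1$.

\emph{The blocks.}
Given $p_k$, put $u_k=x_{p_k+1}$ and $v_k=\xi_{p_k+1}$. Let $p_{k+1}$ be the largest integer $p$ for which $x_p<2u_k$ or $\xi_p<2v_k$. Then
\[
p_{k+1}>p_k,\qquad u_{k+1}\ge2u_k,\qquad v_{k+1}\ge2v_k .
\]
On the block $\mathcal B_k=\{p_k+1,\dots,p_{k+1}\}$, either $\xi_q<2v_k$ throughout or $x_q<2u_k$ throughout. Define
\[
X_k=\frac2\pi\sum_{p_0<q\le p_k}\frac1{\xi_q}+c_1\eps\sum_{j\le k}u_j,\qquad
\Xi_k=\frac2\pi\sum_{p_0<q\le p_k}\frac1{x_q}+c_1\eps\sum_{j\le k}v_j .
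\]
By \eqref{eq:hyp}, $X_k\le(1+2c_1\eps)u_k$ and $\Xi_k\le(1+2c_1\eps)v_k$.

We construct functions $f_k$ with $\|f_k\|_2\le1$ such that
\begin{gather}
\max\{\tau(f_k,X_k),\widehat\tau(f_k,\Xi_k)\}\le Be^{-p_k},\label{eq:a}\\
\|f_{k+1}-f_k\|_2\le3Be^{-p_k},\label{eq:b}\\
\tau(f_{k+1},\kappa x_q)+\widehat\tau(f_{k+1},\kappa\xi_q)\le CBq^4e^{-q}\qquad(q\in\mathcal B_k).\label{eq:c}
\end{gather}
Let $f_0$ be the multiple of $\exp(-\Xi_0x^2/(2X_0))$ with $\|f_0\|_2=1$. Both tails in \eqref{eq:a} are then at most $e^{-X_0\Xi_0/2}$. Since $X_0\Xi_0\ge4\eps^2u_0v_0\ge4p_0$, \eqref{eq:a} holds for $k=0$.

\emph{The inductive step.}
Suppose that $f_k$ satisfies \eqref{eq:a}. The hypotheses and \eqref{eq:a}--\eqref{eq:c} are symmetric under the unitary Fourier transform. We may therefore assume that $\xi_q<2v_k$ on $\mathcal B_k$; in the other case we perform the same step on the Fourier side. By \eqref{eq:hyp}, Lemma \ref{l:kernel} applies with
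\[
n=p_k,\quad P=p_{k+1},\quad u=u_k,\quad u'=u_{k+1},\quad v=2v_k .
\]
Let $K$ be the resulting kernel, and let $\Pi$ be the orthogonal projection onto the frequencies $|\xi|\le\Xi_k$. Put
\[
X'=X_k+\eps u_k,\qquad G=K*1_{[-X',X']},\qquad f_{k+1}=G\cdot\Pi f_k .
\]
Since $0\le G\le1$, we have $\|f_{k+1}\|_2\le1$.

By \eqref{eq:K1} with $q=p_k+1$, we have $1-G\le Be^{-p_k}$ on $[-X_k,X_k]$. Now \eqref{eq:b} follows from \eqref{eq:a} and the identity
\[
f_k-f_{k+1}=(1-G)f_k+G(f_k-\Pi f_k).
\]

Next, $X'+\eps u_{k+1}\le X_{k+1}$, so \eqref{eq:K1} gives $G(x)\le Be^{-p_{k+1}}$ for $|x|\ge X_{k+1}$. The spectrum of $f_{k+1}$ lies in $|\xi|\le\Xi_k+d_P$, and $\Xi_k+d_P\le\Xi_{k+1}$. This proves \eqref{eq:a} for $k+1$.

Let $q\in\mathcal B_k$. We have
\[
X'+x_q-(1-\eps)u_k\le x_q+(2c_1+2)\eps u_k\le\kappa x_q .
\]
Hence $G(x)\le Be^{-q}$ for $|x|\ge\kappa x_q$, and so $\tau(f_{k+1},\kappa x_q)\le Be^{-q}$. On the frequency side, \eqref{eq:hyp} gives
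\[
\Xi_k+d_q\le\frac2\pi\sum_{p_0<j\le q}\frac1{x_j}+3c_1\eps v_k\le\kappa\xi_q .
\]
Since $|\widehat G|\le2X'|\widehat K|$, Young's inequality and \eqref{eq:K2} show that
\[
\widehat\tau(f_{k+1},\kappa\xi_q)\le\frac1{2\pi}\int_{|\xi|\ge d_q}|\widehat G|\le X'd_PBe^{-q}\le Cu_kv_kBe^{-q}.
\]
As $u_kv_k\le x_q\xi_q\le q^4$, we obtain \eqref{eq:c}.

\emph{The limit.}
By \eqref{eq:b}, the functions $f_k$ converge in $L^2$ to some $f$, and $\|f-f_k\|_2\le6Be^{-p_k}$. The case $k=0$ shows that $f\ne0$. For $q\in\mathcal B_k$ we have $\|f-f_{k+1}\|_2\le6Be^{-q}$. Together with \eqref{eq:c}, this gives the theorem.
\end{proof}

\section{The uncertainty principle}\label{s:UP}

We first record that $\Phi$ is a threshold in the stronger sense of \cite[Definitions 1.1 and 4.1]{Neyt}. The argument is that of \cite[Lemma 4.4]{Neyt}; it needs only monotonicity.

\begin{lemma}\label{l:dim}
Let $d\ge1$.
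\begin{itemize}
\item[(I)] Let $ab>\Phi$ and $f\in L^2(\R^d)$. If $fe^{\omega(a|x_j|)}$ and $\widehat fe^{\eta(b|\xi_j|)}$ are integrable for some $j$, then $f=0$.
\item[(II)] If $ab<\Phi$, the functions $f$ for which $fe^{\sum_j\omega(a|x_j|)}$ and $\widehat fe^{\sum_j\eta(b|\xi_j|)}$ are integrable are dense in $L^2(\R^d)$.
\end{itemize}
\end{lemma}

\begin{proof}
(I) Say $j=1$. For almost every $x'$, the slice $f(\cdot,x')$ satisfies the first condition in \eqref{eq:decay}. Its Fourier transform is $(2\pi)^{1-d}\int\widehat f(\cdot,\xi')e^{ix'\cdot\xi'}\dd\xi'$, which satisfies the second. So almost every slice vanishes.

(II) After a dilation, some $g\ne0$ satisfies \eqref{eq:decay} with parameters $a_0>a$ and $b_0>b$. For fixed $t$, the difference $\omega(a|x|)-\omega(a_0|x-t|)$ is bounded above, and likewise for $\eta$. Hence all translates and modulations of $g\otimes\dots\otimes g$ have the required decay. They span a dense subspace of $L^2(\R^d)$.
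\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}\label{p:unique}
If some $f\ne0$ satisfies \eqref{eq:decay}, then $ab\Lambda\le\pi/2$.
\end{proposition}

\begin{proof}
By scaling and symmetry, it suffices to take $a=b=1$ and to bound $\lambda(\omega,\eta)$. Since $\widehat f\in L^1$, we may assume that $f$ is continuous and $\|\widehat f\,\|_1=2\pi$. Choose $x_0$ with $f(x_0)\ne0$. For $s>0$ and $\operatorname{Im}z\ge0$ put
\[
g_s(z)=\frac1{2\pi}\int_{-s}^\infty\widehat f(\xi)e^{iz\xi}\dd\xi .
\]
Then $|e^{isz}g_s(z)|\le1$, and $|f-g_s|\lesssim e^{-\eta(s)}$ on $\R$. With $m_s(t)=\min\{\omega(|t|),\eta(s)\}$, the inequality $\log y\le y$ gives
\[
\log|g_s(t)|+m_s(t)\le|g_s(t)|e^{m_s(t)}\le|f(t)|e^{\omega(|t|)}+O(1),
\]
uniformly in $s$ and $t$.

Fix $\delta,L>0$. Choose $T\ge|x_0|+1$ such that $(t-x_0)^2+1\le(1+\delta)t^2$ for $|t|\ge T$. For $s\ge L$, apply \eqref{eq:P1} at $x_0+iy$ with $y=L/s$. Since $\log|g_s|\le0$ on $\R$, we may discard the part $|t|<T$ of the integral. Dividing by $y$, we get
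\[
\frac sL\log|g_s(x_0+iL/s)|\le s+O(1)-\frac2{\pi(1+\delta)}\int_T^\infty\frac{m_s(t)}{t^2}\dd t .
\]
By dominated convergence, $g_s(x_0+iL/s)\to f(x_0)$ as $s\to\infty$. Hence
\[
\frac{2\lambda(\omega,\eta)}{\pi(1+\delta)}\le1-\frac{\log|f(x_0)|}L .
\]
Let $L\to\infty$ and $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first inequality in \eqref{eq:main} is Proposition \ref{p:unique}. For the second, assume that $\Lambda<\infty$. Let $0<\eps\le1/4$, and take any $a,b>0$ with
\[
(1+\eps)\,ab\,\max\{\tfrac2\pi\Lambda,\ \eps^{-2}\rho\}<1 .
\]
Let $x(p)$ and $\xi(p)$ be the generalized inverses of $(1+\eps)\omega(a\,\cdot)$ and $(1+\eps)\eta(b\,\cdot)$. Put
\[
x_p=\min\{x(p),p^2\},\qquad\xi_p=\min\{\xi(p),p^2\}.
\]

These sequences satisfy \eqref{eq:hyp} for large $p$. Indeed, $\sum_{q\le p}1/x_q$ is at most $p$, and also at most $2+\sum_{q\le p}1/x(q)$. So the first condition is trivial when $\xi_p=p^2$, and follows from Lemma \ref{l:inv} otherwise. The second condition is symmetric to the first. The third is trivial for large $p$ if $x_p$ or $\xi_p$ equals $p^2$, and follows from Lemma \ref{l:inv} otherwise.

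Let $f$ be given by Theorem \ref{t:tails}. On the set $\kappa x_p\le|x|<\kappa x_{p+1}$ we have $(1+\eps)\omega(a|x|/\kappa)\le p+1$. By the Cauchy--Schwarz inequality, the integral of $|f(x)|e^{\omega(a|x|/\kappa)}$ over this set is $O(p^5e^{-p+p/(1+\eps)})$, which is summable in $p$. The same argument applies to $\widehat f$. Thus $\Phi\ge ab/\kappa^2$, and we conclude that
\begin{equation}\label{eq:eps}
\frac1\Phi\le(1+C\eps)\max\Big\{\frac2\pi\Lambda,\ \frac\rho{\eps^2}\Big\},\qquad0<\eps\le\frac14 .
\end{equation}

If $\rho=0$, let $\eps\to0$. If $0<8\pi\rho\le\Lambda$, take $\eps^2=\pi\rho/(2\Lambda)$. If $\Lambda<8\pi\rho$, take $\eps=1/4$; the right-hand side of \eqref{eq:eps} is then at most $C\rho\le C\sqrt{\rho\Lambda}$. This proves \eqref{eq:main}. Assertions $(i)$ and $(ii)$ follow, since $\rho\le\Lambda$.
\end{proof}

\subsection{Sharpness of the remainder}

The square root in \eqref{eq:main} is the cost of exchanging the roles of the two variables. The following weights force such an exchange at every scale.

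\begin{proposition}\label{p:sharp}
Let $\eps>0$ be small and $R=\exp(\eps^{-2})$. Let $\omega=0$ on $[0,1)$, let $\omega(t)=\eps^2R^kt$ for $R^k\le t<R^{k+1}$ and $k\in\N$, and let $\eta=R\omega$. Then
\[
\rho=\eps^2,\qquad1\le\Lambda\le1+2\eps^2,\qquad\Phi\le\frac\pi2\Big(1-\frac\eps2\Big).
\]
In particular, $1/\Phi\ge\frac2\pi\Lambda+\frac14\sqrt{\rho\Lambda}$.
\end{proposition}

\begin{proof}
For $R^j\le t<R^{j+1}$ and $R^k\le s<R^{k+1}$ we have
\[
\frac{\min\{\omega(t),\eta(s)\}}{st}=\eps^2\min\Big\{\frac{R^j}s,\frac{R^{k+1}}t\Big\}\le\eps^2,
\]
with equality at $s=t=R^k$. So $\rho=\eps^2$. Using $\int_{R^j}^{R^{j+1}}\omega(t)t^{-2}\dd t=R^j$, we see that $\lambda(\omega,\eta)$ and $\lambda(\eta,\omega)$ both lie between $1$ and $R/(R-1)+\eps^2\le1+2\eps^2$.

Suppose that some $f\ne0$ satisfies \eqref{eq:decay} with $a=1$ and $b=\frac\pi2(1-\frac\eps2)$. We show that a mollification of $f$ then decays too fast. Fix a nonzero $\chi\in C_c^\infty(-1,1)$ and put $F=f*\chi$, so that $F\ne0$. For large $k$ let
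\[
g=f1_{\{|x|<R^{k+1}\}},\qquad m(s)=\min\{\eta(b|s|),\eps^2R^{2k+2}\},\qquad y=R^k .
\]
Uniformly in $k$, we have $\|f-g\|_1\lesssim\exp(-\eps^2R^{2k+2})$, and hence
\[
\log|\widehat g|+m\le|\widehat g|e^m\le|\widehat f\,|e^{\eta(b|\cdot|)}+O(1).
\]
The function $\widehat g$ has exponential type at most $R^{k+1}$. By \eqref{eq:P1} and \eqref{eq:P2},
\[
\log|\widehat g(\xi\pm iy)|\le R^{2k+1}-\Po m(iy)+O(1),\qquad\xi\in\R .
\]
Integrating only over $R^k\le b|s|<R^{k+1}$, we find
\[
\Po m(iy)\ge\frac b\pi\eps^2R^{2k+1}\log\frac{R^2+b^2}{1+b^2}\ge\Big(1-\frac\eps2\Big)(1-\eps^2)R^{2k+1}.
\]
Also $\int|\widehat\chi(\xi\pm iy)|\dd\xi\lesssim e^{2y}$. Shifting the contour in the inversion formula therefore gives
\[
|g*\chi(x)|\lesssim\exp\big((\eps/2+\eps^2)R^{2k+1}+2R^k-R^k|x|\big).
\]
For $\eps<1/6$ we conclude that, uniformly in $k$,
\begin{equation}\label{eq:gain}
|F(x)|\lesssim\exp(-2\eps^2R^{2k+1})\qquad\text{for }|x|\ge\eps R^{k+1}.
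\end{equation}

Let $\widetilde\omega$ equal $\eps^2R^{2k+1}$ on each interval $[\eps R^{k+1},R^{k+1})$, and equal $\omega$ elsewhere. This is a weight. By \eqref{eq:gain}, $F$ satisfies \eqref{eq:decay} for the pair $(\widetilde\omega,\eta)$, with the same $b$ and any $a<1$. Taking $s=R^k$ in the definition of $\lambda$ gives
\[
\lambda(\widetilde\omega,\eta)\ge\eps^2\log(\eps R)+\eps=1+\eps+\eps^2\log\eps .
\]
Proposition \ref{p:unique} now yields $(1-\eps/2)(1+\eps+\eps^2\log\eps)\le1$, which is false for small $\eps$. This proves the bound for $\Phi$. The last assertion follows because $1/\pi>1/4$.
\end{proof}

\subsection{The pairs $(\omega,\varpi^*)$ and $(\omega,\omega^*)$}

\begin{proof}[Proof of Theorem \ref{t:varpi}]
Put $\eta=\varpi^*$. The function $I$ in \eqref{eq:I} is continuous and strictly increasing. It is unbounded because $\omega$ is quasianalytic. For $t\ge1$,
\[
tI(p)-\varpi(t)=t\int_1^t\frac{\min\{\omega(u),p\}-\omega(u)}{u^2}\dd u+t\int_t^\infty\frac{\min\{\omega(u),p\}}{u^2}\dd u\le p,
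\]
with equality at $t=x(p)$. For $t\le1$ we have $tI(p)\le p$. Hence $\eta(I(p))=p$. It follows that $\lambda(\omega,\eta)=1$, so $\Phi\le\pi/2$. It also follows that $\xi(p)=I(p)$ for large $p$.

To estimate $\lambda(\eta,\omega)$, put
\[
D(t)=I(\omega(t))=\frac{\varpi(t)+\omega(t)}t\quad(t\ge1),\qquad Q=\limsup_{t\to\infty}\frac{D(2t)}{D(t)}.
\]
The function $D$ is nondecreasing and equals $\varpi'$ almost everywhere on $(1,\infty)$. Fix a large $t_0$. Since $I'(q)=1/x(q)$ almost everywhere, Fubini's theorem gives, for $t>t_0$,
\[
\int_{\omega(t_0)}^{\omega(t)}\frac{\mathrm dq}{\xi(q)}=\int_{\omega(t_0)}^{\omega(t)}x(q)\frac{I'(q)}{I(q)}\dd q=\int_0^t\log\frac{D(t)}{D(\max\{u,t_0\})}\dd u .
\]
By \eqref{eq:I} with the weights exchanged, $\lambda(\eta,\omega)$ is the upper limit of this expression divided by $t$. For $t\ge2t_0$, the last integral is at least $\frac t2\log(D(t)/D(t/2))$. If $D(2u)\le Q'D(u)$ for $u\ge t_0$, it is at most $\int_0^t(1+\log_2(t/u))\log Q'\dd u\le3t\log Q'$. Therefore
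\[
\tfrac12\log Q\le\lambda(\eta,\omega)\le3\log Q .
\]
By Theorem \ref{t:main}, the pair is optimal if and only if $Q<\infty$. Since $\varpi(t)\le tD(t)\le\varpi(2t)$, this is equivalent to $\varpi(2t)=O(\varpi(t))$.

For $t\ge2$ we have $\omega(t/2)\le\varpi(t)$ and $2\varpi(t)\le\varpi(2t)\le2\varpi(t)+\omega(2t)$. So $\omega(2t)=O(\omega(t))$ implies $\varpi(2t)=O(\varpi(t))$. If $\omega=o(\varpi)$, the same inequalities give $\varpi(2t)\sim2\varpi(t)$, while $D(t)\sim\varpi(t)/t$. Then $Q=1$, so $\rho\le\lambda(\eta,\omega)=0$ and $\Lambda=1$. Hence $\Phi=\pi/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BH}]
For large $p$, the functions $x(p)$ and $\xi(p)$ are the inverses of $\omega$ and $\omega^*$. Young's inequality and the bound $\omega^*(\omega(t)/t)\le\omega(t)$ give $p\le x(p)\xi(p)\le2p$. In particular $\Lambda\ge\rho\ge1/2$. By Lemma \ref{l:inv}, $\lambda(\omega,\omega^*)$ is finite if and only if
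\begin{equation}\label{eq:dini}
\int_1^p\frac{\xi(q)}q\dd q=O(\xi(p)).
\end{equation}
If \eqref{eq:dini} holds, then $\xi(p)\log Q\lesssim\xi(Qp)$ uniformly in $Q>1$. So $\xi(Qp)\ge2\xi(p)$ for some $Q$ and all large $p$. Conversely, this inequality implies \eqref{eq:dini} by summing a geometric series. The inequality says that $\omega^*(2s)\le Q\omega^*(s)$ for large $s$. By symmetry, $\lambda(\omega^*,\omega)$ is finite if and only if $\omega(2t)=O(\omega(t))$. Now apply Theorem \ref{t:main}.
\end{proof}

\section{Weight sequences}\label{s:seq}

Two lemmas allow us to pass from weights to sequences without any regularity assumption. The first turns a sequence into a weight that controls moments.

\begin{lemma}\label{l:reg}
Let $(\sa_p)_{p\ge1}$ be positive, nondecreasing and unbounded. Put
\[
\widetilde\sa_p=\min_{j\le p}(p/j)^2\sa_j,\qquad\omega(t)=\#\{p\ge1:\widetilde\sa_p\le t\}.
\]
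Then $(\widetilde\sa_p)$ is nondecreasing and unbounded. For all $p\ge1$ and $t\ge0$,
\[
\sum_{j=1}^p\frac1{\widetilde\sa_j}\le4\sum_{j=1}^p\frac1{\sa_j},\qquad t^pe^{-\omega(t)}\le e\,\sa_p^p .
\]
\end{lemma}

\begin{proof}
We have $\widetilde\sa_{p+1}=\min\{(1+1/p)^2\widetilde\sa_p,\sa_{p+1}\}\ge\widetilde\sa_p$ and $\widetilde\sa_p\ge\min\{p\sa_1,\sa_{\lceil\sqrt p\,\rceil}\}$. This proves the first assertion.

Since $i^2/\sa_i\le\sum_{l\le i}2l/\sa_l$, we have $1/\widetilde\sa_j\le2j^{-2}\sum_{l\le j}l/\sa_l$. Summing over $j\le p$ and using $\sum_{j\ge l}j^{-2}\le2/l$ gives the first inequality.

For the second, let $j=\omega(t)+1$. Then $t<\widetilde\sa_j\le\max\{1,j/p\}^2\sa_p$. Hence
\[
t^pe^{-\omega(t)}\le e\,\sa_p^p\big(\max\{1,j/p\}^2e^{-j/p}\big)^p\le e\,\sa_p^p.\qedhere
\]
\end{proof}

The second lemma is a case of the classical Cartan--Gorny inequality; see \cite{Gor}. We include a proof.

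\begin{lemma}\label{l:Gorny}
Let $n\ge1$ and $g\in C^{2n}([x,\infty))$. Suppose that $|g|\le B_0$ and $|g^{(2n)}|\le B_1$ on this half-line, where $B_0,B_1>0$. Then $|g^{(n)}(x)|\le2\cdot49^n\sqrt{B_0B_1}$.
\end{lemma}

\begin{proof}
Define $\ell>0$ by $\ell^{2n}=(2n)!B_0/B_1$. The Taylor polynomial of degree $2n-1$ of $t\mapsto g(x+\ell t)$ at $0$ is bounded by $2B_0$ on $[0,1]$. By Bernstein's lemma, a polynomial of degree at most $N$ that is bounded by $1$ on $[0,1]$ is bounded by $7^N$ on the unit disc. Cauchy's inequality thus gives $\ell^n|g^{(n)}(x)|\le2\cdot49^nn!B_0$. It remains to use $n!^2\le(2n)!$.
\end{proof}

\section{Nontriviality of the Gelfand--Shilov spaces}\label{s:GS}

We write $S_\sa(p)=\sum_{j\le p}1/\sa_j$ and $S_\sm(p)=\sum_{j\le p}1/\sm_j$.

\begin{proof}[Proof of Theorem \ref{t:GS}]
\emph{Necessity.}
Let $f\ne0$ satisfy \eqref{eq:GS} for certain $h,k$. By restricting $f$ to a suitable line parallel to the first axis, we may assume that $d=1$. Uniformly in $q$, we have
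\[
|x^qf(x)|\lesssim k^qA_q,\qquad|\xi^q\widehat f(\xi)|\le\pi\sup_x(1+x^2)|f^{(q)}(x)|\lesssim h^qM_q .
\]
Given $p$, choose $q\ge p$ with $A_q^{1/q}=\sa_p$. Then $|f(x)|\lesssim e^{-q}\le e^{-p}$ for $|x|\ge ek\sa_p$. The same reasoning applies to $\widehat f$. So, if $\omega$ and $\eta$ are the counting functions of $(\sa_p)$ and $(\sm_p)$, then
\[
|f(x)|\lesssim e^{-\omega(|x|/(ek))},\qquad|\widehat f(\xi)|\lesssim e^{-\eta(|\xi|/(eh))}.
\]
Since $f$ is a Schwartz function, $|f|^{1/2}$ and $|\widehat f\,|^{1/2}$ are integrable. Hence $f$ satisfies \eqref{eq:decay} for the pair $(\omega/2,\eta/2)$, with $ab=1/(e^2hk)$. Proposition \ref{p:unique} and Lemma \ref{l:inv} give
\[
\limsup_{p\to\infty}\max\Big\{\frac{S_\sa(p)}{\sm_p},\frac{S_\sm(p)}{\sa_p}\Big\}\le\pi e^2hk .
\]
This proves necessity for both spaces.

\emph{Sufficiency for $\Sp^M_A$.}
Assume \eqref{eq:crit}. Apply Lemma \ref{l:reg} to $(\sa_p)$ and $(\sm_p)$, and let $\omega$ and $\eta$ now denote the resulting weights. For $j\le p$ we have $S_\sa(p)\le(p/j)S_\sa(j)\lesssim(p/j)^2\sm_j$. Therefore
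\[
\sum_{j\le p}\frac1{\widetilde\sa_j}\le4S_\sa(p)\lesssim\widetilde\sm_p ,
\]
and the same holds with the two sequences exchanged. By Lemma \ref{l:inv}, $\Lambda(2\omega,2\eta)<\infty$. Theorem \ref{t:main} provides $a,b>0$ and a nonzero $f$ satisfying \eqref{eq:decay} for the pair $(2\omega,2\eta)$.

Both $f$ and $\widehat f$ are bounded. Put $g=f*f$, so that $\widehat g=\widehat f^{\,2}\ne0$. We have
\[
|g(x)|\le2\|f\|_\infty\int_{|t|\ge|x|/2}|f(t)|\dd t\lesssim e^{-2\omega(a|x|/2)}.
\]
By Lemma \ref{l:reg}, $g$ is smooth and, uniformly in $n\ge1$,
\[
\|g^{(2n)}\|_\infty\le\frac1{2\pi}\int_\R\xi^{2n}|\widehat f(\xi)|^2\dd\xi\lesssim\sup_{s\ge0}s^{2n}e^{-2\eta(bs)}\lesssim(\sm_n/b)^{2n}.
\]
Apply Lemma \ref{l:Gorny} on the half-line that starts at $x$ and points away from the origin. This gives $|g^{(n)}(x)|\lesssim(49\sm_n/b)^ne^{-\omega(a|x|/2)}$. Using Lemma \ref{l:reg} once more, we get
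\[
|x^lg^{(n)}(x)|\lesssim(2\sa_l/a)^l\,(49\sm_n/b)^n,\qquad l,n\in\N,
\]
where a factor with exponent $0$ is read as $1$. For $\alpha\ne0$, monotonicity gives $\prod_j\sa_{\alpha_j}^{\alpha_j}\le\sa_{|\alpha|}^{|\alpha|}\le A_{|\alpha|}$, and likewise for $M$. Hence $g\otimes\dots\otimes g$ is a nonzero element of $\Sp^M_A(\R^d)$.

\emph{Sufficiency for $\Sigma^M_A$.}
Assume \eqref{eq:crit} with $o$ in place of $O$. Define $\delta_p>0$ and two nondecreasing sequences by
\[
\delta_p^2=\sup_{q\ge p}\max\Big\{\frac{S_\sa(q)}{\sm_q},\frac{S_\sm(q)}{\sa_q}\Big\},\qquad
\sa'_p=\max_{j\le p}\delta_j\sa_j,\qquad\sm'_p=\max_{j\le p}\delta_j\sm_j .
\]
Since $\delta_p$ decreases to $0$, we have $\sa'_p=o(\sa_p)$. Also $\sa'_p\ge\delta_p\sa_p\ge\sqrt{\sa_p/\sm_1}\to\infty$, and
\[
\sum_{j\le p}\frac1{\sa'_j}\le\frac{S_\sa(p)}{\delta_p}\le\delta_p\sm_p\le\sm'_p .
\]
The same statements hold with the two sequences exchanged. Thus $A'_p=(\sa'_p)^p$ and $M'_p=(\sm'_p)^p$, with $A'_0=M'_0=1$, satisfy \eqref{eq:crit}. By the previous step,
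\[
\{0\}\ne\Sp^{M'}_{A'}(\R^d)\subseteq\Sigma^M_A(\R^d).\qedhere
\]
\end{proof}

We finish by comparing \eqref{eq:crit} with the condition in \cite{Neyt}. Let $M$ be logarithmically convex, and put $m_j=M_j/M_{j-1}$. Let $(\overline m_p)$ be the nondecreasing rearrangement, with multiplicities, of the numbers $km_j$ for $k,j\ge1$. Neyt's auxiliary sequence is $\overline M_p=\overline m_1\cdots\overline m_p$, and $\overline A$ is defined in the same way.

\begin{corollary}\label{c:Neyt}
Let $M$ and $A$ be logarithmically convex, with $M_p^{1/p}\to\infty$ and $A_p^{1/p}\to\infty$. Then $\Sp^M_A(\R^d)$, respectively $\Sigma^M_A(\R^d)$, is nontrivial if and only if
\[
p!\lesssim h^p\,\overline M_pA_p\qquad\text{and}\qquad p!\lesssim h^pM_p\overline A_p
\]
for some, respectively all, $h>0$.
\end{corollary}

\begin{proof}
We may assume that $M_0=A_0=1$, so that $\sm_p=M_p^{1/p}$ and $\sa_p=A_p^{1/p}$. Put $H(p)=\sum_{j\le p}1/m_j$. The inequality $\sm_j\le m_j$ and Carleman's inequality give
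\[
H(p)\le S_\sm(p)\le eH(p).
\]

The counting function of $(\overline m_p)$ is $\sum_j\lfloor t/m_j\rfloor$. At $t=2p/H(p)$ it is at least $tH(p)-p=p$. If $t<p/H(p)$, then $t<m_p$, and the counting function is at most $tH(p)<p$. Hence
\[
\frac p{H(p)}\le\overline m_p\le\frac{2p}{H(p)}.
\]
Since $(j/p)H(p)\le H(j)\le H(p)$ for $j\le p$, multiplying these bounds gives
\[
(2e)^{-p}H(p)^p\le\frac{p!}{\overline M_p}\le H(p)^p .
\]
So $p!\lesssim h^p\overline M_pA_p$ holds for some $h$ exactly when $S_\sm(p)=O(\sa_p)$, and for all $h$ exactly when $S_\sm(p)=o(\sa_p)$. The other condition is symmetric, and Theorem \ref{t:GS} completes the proof.
\end{proof}

\end{document}
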